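\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\mP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}
\title{Almost-regular ramification on a torus via periodic polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"onig, Leitner and Neftin proved that, with four exceptions, almost-regular families of genus $1$ ramification data with small error are realizable in all large degrees. We replace their enumeration and drawings by a single construction, which moves the vertices of a periodic Schwarz--Christoffel polygon onto a lattice. The proof works for arbitrary error, where exactly one further family has to be excluded.
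\end{abstract}

\maketitle

\section{Introduction}
A branched covering of the sphere $\mP^1$ by a closed connected oriented surface determines one partition of its degree $n$ for each branch point, formed by the ramification indices. The Hurwitz existence problem asks which tuples of partitions are \emph{realizable} in this way. If the surface is a torus and there are $r$ branch points, the Riemann--Hurwitz formula says that the partitions have $(r-2)n$ entries in total. Such a tuple is called \emph{ramification data of genus $1$}. See \cite{EKS,Zheng} for general results and computations, and \cite{SWZ} for a recent solution in prime degree.

We consider data in which nearly all entries of each partition are equal. Following K\"onig--Leitner--Neftin \cite{KLN}, a family $T$ of ramification data with degrees tending to infinity is \emph{almost-regular of type} $[k_1,\ldots,k_r]$ if its members have the form
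\begin{equation}\label{equ:family}
[A_1,k_1^*]\,\cdots\,[A_r,k_r^*].
\end{equation}
Here $A_j$ is a fixed multiset of positive integers different from $k_j$, and $k_j^*$ means that the remaining entries equal $k_j$. Write $|A_j|$ for the sum of the entries of $A_j$. The family has \emph{error at most} $\eps$ if $\sum_j|A_j|\le\eps$. The data is \emph{regular} if all $A_j$ are empty.

Four families of genus $1$ are known to have no realizable member:
\begin{align*}
&\text{(A)}\quad [1,3,2^*][2^*][2^*][2^*], &&\text{(B)}\quad [2,4,3^*][3^*][3^*],\\
&\text{(C)}\quad [2^*][3,5,4^*][4^*], &&\text{(D)}\quad [2^*][3^*][5,7,6^*].
\end{align*}
For (A) this is due to Do--Zieve and to \cite[Section 5]{KLN}. For the others see Izmestiev--Kusner--Rote--Springborn--Sullivan \cite{IKRSS} and Corvaja--Zannier \cite{CZ}. Types (C) and (D) already occur in the work of Barnette--Jucovi\v c--Trenkler \cite{BJT} and Jendrol'--Jucovi\v c \cite{JJ} on toroidal maps. These two papers also construct maps with the other admissible irregular vertices or faces, for some number of regular ones. The main theorem of \cite{KLN} concerns all large degrees:

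\begin{theorem}[K\"onig--Leitner--Neftin]\label{thm:KLN}
Let $T$ be an almost-regular family of genus $1$ with error at most $\eps$, other than \textup{(A)--(D)}. Suppose that $\eps\le 6$, or that $\eps\le 10$ and the type is $[2,2,2,2]$ or $[3,3,3]$. Then all but finitely many members of $T$ are realizable.
\end{theorem}

The original proof lists $43$ families by computer, draws dessins for some of them, and reduces the others to these. We give a direct proof that makes no use of the bound on the error. Without that bound a fifth family appears:
\[
\text{(E)}\quad [2^*][3^*][3,9,6^*].
\]

\begin{theorem}\label{thm:main}
Let $T$ be an almost-regular family of genus $1$, with arbitrary error, other than \textup{(A)--(E)}. Then all but finitely many members of $T$ are realizable.
\end{theorem}

Since (E) has type $[2,3,6]$ and error $12$, Theorem \ref{thm:KLN} is a special case. We also obtain the refinement in \cite[Section 3.3]{KLN}, that the realizations can be taken to be almost-regular dessins; see Theorem \ref{thm:strong}. This answers \cite[Question 1.3]{KLN} positively for every family except (E). For (E) the answer is negative:

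\begin{proposition}\label{prop:E}
Every realizable member of \textup{(E)} has degree divisible by $12$. Conversely, every member whose degree is a sufficiently large multiple of $12$ is realizable.
\end{proposition}

We regard $\mP^1$ as the quotient of $\CC$ by a crystallographic group with translation lattice $\Lambda$. An explicit integral gives a flat infinite cylinder with one cone point for each irregular entry. After enlarging it and moving the cone points slightly, it maps to $\mP^1$ with the required ramification. We then join its two ends to form a torus. If the circumference is a primitive vector of $\Lambda$, varying the length of the torus gives every large degree.

The ingredients have well-known sources. Tilings are treated as lattice points among flat cone metrics by Thurston \cite{Thurston}, and coverings of Euclidean orbifolds are treated similarly by Eskin--Okounkov \cite{EO} and Engel \cite{Engel}. Pascali--Petronio \cite{PasPet} applied such orbifolds to the Hurwitz problem. Our integral is a periodic Schwarz--Christoffel map, cf.~\cite{DT}, and its deformation is an explicit instance of the period coordinates of Veech \cite{Veech}. Lengthening a strip of tiles, and controlling the degree by a determinant, both occur in \cite{KLN}. The proof below needs no theorem from these papers.

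Section \ref{sec:prelim} fixes notation. Section \ref{sec:proof} proves Theorem \ref{thm:main}, and Section \ref{sec:nonex} treats the exceptional families.

\section{Preliminaries}\label{sec:prelim}
\subsection{Orders of the irregular entries}
Fix an almost-regular family $T$ of genus $1$ as in \eqref{equ:family}. Number the entries of $A_1,\ldots,A_r$ as $a_1,\ldots,a_s$, with $a_\nu$ belonging to $A_{j(\nu)}$. Counting entries gives $s+\sum_j(n-|A_j|)/k_j=(r-2)n$ for infinitely many $n$. Hence
\[
\sum_{j}\Big(1-\frac1{k_j}\Big)=2,\qquad \sum_\nu\Big(\frac{a_\nu}{k_{j(\nu)}}-1\Big)=0 .
\]
Thus the type is $[2,2,2,2]$, $[3,3,3]$, $[2,4,4]$ or $[2,3,6]$, possibly followed by entries $k_j=1$, which we allow. Let $k$ be the largest $k_j$, so that every $k_j$ divides $k$. The degree $n$ of any data of the form \eqref{equ:family} satisfies
\begin{equation}\label{equ:cong}
n\equiv|A_j|\pmod{k_j}\qquad(j=1,\ldots,r).
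\end{equation}
In particular all these degrees lie in one residue class modulo $k$.

Define the \emph{order} of $a_\nu$ to be $m_\nu=k\,(a_\nu/k_{j(\nu)}-1)$. The orders are nonzero integers greater than $-k$, and their sum is $0$. Let $M$ be the sum of the positive orders.

\begin{lemma}\label{lem:M}
If $M=1$, then $T$ is one of \textup{(A)--(D)}.
\end{lemma}
\begin{proof}
The orders are $1$ and $-1$. As $k/k_{j(\nu)}$ divides $m_\nu$, the two entries are $k\pm1$ and lie in partitions with $k_j=k$. If they lay in different partitions, \eqref{equ:cong} would force $k=2$ and $n$ odd, although two other partitions are $[2^*]$.
\end{proof}

\subsection{The sphere as a quotient of the plane}
Put $\zeta=e^{2\pi i/k}$. Let $\Lambda=\ZZ[i]$ if $k=2,4$, and $\Lambda=\ZZ[e^{\pi i/3}]$ if $k=3,6$. A vector of $\Lambda$ is \emph{primitive} if it belongs to a $\ZZ$-basis. Let $\Gamma$ be the group of maps $z\mapsto\zeta^az+\lambda$ with $a\in\ZZ$ and $\lambda\in\Lambda$, and let $q:\CC\to\CC/\Gamma\cong\mP^1$ be the quotient map.

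We use the classical description of these four groups. There are distinct points $p_1,\ldots,p_r\in\mP^1$ such that $q$ has local degree $k_j$ on the orbit $O_j=q^{-1}(p_j)$ and is unramified elsewhere. The rotations through $2\pi/k_j$ about the points of $O_j$ form a conjugacy class of $\Gamma$. Suitable representatives of these $r$ classes have product $1$. For type $[2,3,6]$ we have $O_1=\frac12\Lambda\setminus\Lambda$ and $O_3=\Lambda$.

Put $\cO=O_{j(1)}\times\cdots\times O_{j(s)}$. This subset of $\CC^s$ is invariant under adding $\Lambda^s$.

\begin{lemma}\label{lem:rot}
For $w\in\cO$, the rotations $R_\nu(z)=\zeta^{m_\nu}(z-w_\nu)+w_\nu$ lie in $\Gamma$, and $R_1\circ\cdots\circ R_s$ is a translation by an element of $(1-\zeta)\Lambda$.
\end{lemma}
\begin{proof}
The map $R_\nu$ is the $a_\nu$-th power of the rotation through $2\pi/k_{j(\nu)}$ about $w_\nu$. The group $\Gamma/(1-\zeta)\Lambda$ is abelian, so the $j$-th conjugacy class above maps to a single element $x_j$ of it. We have $x_j^{k_j}=1$ and $x_1\cdots x_r=1$. If $n$ is the degree of a member of $T$, then by \eqref{equ:cong} the image of $R_1\circ\cdots\circ R_s$ is $\prod_jx_j^{|A_j|}=\prod_jx_j^{n}=1$.
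\end{proof}

\subsection{Dessins}
Fix a star in $\mP^1$ joining a base point to $p_1,\ldots,p_{r-1}$. The \emph{dessin} of a covering branched over $p_1,\ldots,p_r$ is the preimage of this star, with vertices colored by their images. A family of dessins is \emph{almost-regular} if, up to orientation-preserving homeomorphism, each becomes the dessin of a covering with regular data after adding or removing a bounded number of edges and isolated vertices.

\section{Proofs of the main results}\label{sec:proof}
\subsection{A method for constructing coverings by a torus}
For an integer $t$ not divisible by $k$, put
\[
\eta_\nu=\zeta^{\,t+m_1+\cdots+m_\nu}\quad(0\le\nu\le s),\qquad
L_t(w)=\frac1{1-\zeta^t}\sum_{\nu=1}^s(\eta_{\nu-1}-\eta_\nu)\,w_\nu\quad(w\in\CC^s).
\]
Note that $\eta_s=\eta_0=\zeta^t$. We extend $m_\nu$, $j(\nu)$ and $\eta_\nu$ to all $\nu\in\ZZ$ with period $s$. The value $L_t(w)$ will be the circumference of a cylinder with cone points at $w_1,\ldots,w_s$.

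\begin{proposition}\label{prop:method}
Let $0<t<M$ with $k\nmid t$. Suppose that, for every numbering of the irregular entries, $L_t(\cO)$ contains a primitive vector of $\Lambda$. Then all but finitely many members of $T$ are realizable, by a family of almost-regular dessins.
\end{proposition}

We first build the cylinder without regard to the lattice. It consists of two periodic polygons, whose $\nu$-th sides are glued by a rotation with linear part $\eta_\nu$.

The linear form $\sum m_\nu u_\nu$ maps the cube $(0,1)^s$ onto the interval $(-M,M)$, so it takes the value $t$. The hyperplane on which it equals $t$ misses the origin, so it is none of the hyperplanes $u_\mu=u_\nu$. After renumbering the entries, we can therefore fix
\[
0<u_1<\cdots<u_s<1\qquad\text{with}\qquad\sum_\nu m_\nu u_\nu=t.
\]
Put $u_{\nu+s}=u_\nu+1$ and $S=\{u_\nu:\nu\in\ZZ\}$. Write $u=x+iy$, and let $\HH^\pm$ be the closed half-planes $\pm y\ge0$.

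\begin{lemma}\label{lem:polygon}
There are $Y>0$ and a nonempty open subset $U$ of the hyperplane $\{v\in\CC^s:L_t(v)=1\}$ such that, for each $v\in U$, there are continuous maps $G^\pm:\HH^\pm\to\CC$ with the following properties.
\begin{itemize}
\item[(a)] $G^\pm(u+1)=G^\pm(u)+1$, and $G^\pm(u)=u$ for $|y|\ge Y$.
\item[(b)] $G^+(u_\nu)=v_\nu$ for $1\le\nu\le s$.
\item[(c)] On $\HH^\pm\setminus S$ the map $G^\pm$ is $C^1$ with positive Jacobian, and $dG^-=\eta_\nu\,dG^+$ at each point of the interval $(u_\nu,u_{\nu+1})$.
\item[(d)] Near $u_\nu$ the maps $G^\pm$ are holomorphic off the real line, and $|G^+(u)-G^+(u_\nu)|$ is comparable to $|u-u_\nu|^{1+m_\nu/k}$.
\end{itemize}
\end{lemma}
\begin{proof}
Using principal branches, define on $\HH^\pm\setminus S$
\[
h^\pm(u)=\prod_{\nu=1}^s\big(1-e^{\pm2\pi i(u-u_\nu)}\big)^{m_\nu/k},\qquad
P^\pm(u)=\int_{\pm i\infty}^u\big(h^\pm(z)-1\big)\,dz .
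\]
These functions have period $1$, the functions $h^\pm$ have no zeros, and $h^\pm-1$ and $P^\pm$ are $O(e^{-2\pi|y|})$ as $|y|\to\infty$. Since $m_\nu/k>-1$, the primitive $F^\pm(u)=u+P^\pm(u)$ of $h^\pm$ extends continuously to $S$, and the pair $F^\pm$ satisfies (d).

For $0<\theta<1$ the argument of $1-e^{2\pi i\theta}$ is $\pi(\theta-\frac12)$. Let $x\in(0,1)$ lie between $u_\nu$ and $u_{\nu+1}$. The fractional part of $x-u_\mu$ is $x-u_\mu$ for $\mu\le\nu$ and $x-u_\mu+1$ for $\mu>\nu$. As $\sum m_\mu=0$, we get
\[
\arg h^+(x)=\frac\pi k\Big(-t+\sum_{\nu<\mu\le s}m_\mu\Big)=-\frac\pi k\,(t+m_1+\cdots+m_\nu).
\]
Hence $h^-(x)=\overline{h^+(x)}=\eta(x)h^+(x)$, where $\eta$ is the step function equal to $\eta_\nu$ on $(u_\nu,u_{\nu+1})$. For an absolutely continuous function $g$, summation by parts gives
\begin{equation}\label{equ:parts}
\int_0^1\eta\,dg=\zeta^t\big(g(1)-g(0)\big)+(1-\zeta^t)\,L_t\big(g(u_1),\ldots,g(u_s)\big).
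\end{equation}
For $g=F^+$ the left side is $F^-(1)-F^-(0)=1$. So $v^0=(F^+(u_1),\ldots,F^+(u_s))$ satisfies $L_t(v^0)=1$.

Now let $v=v^0+\delta$ with $L_t(\delta)=0$. Fix smooth functions $\varphi_1,\ldots,\varphi_s$ on the real line, of period $1$, with $\varphi_\nu=1$ near $u_\nu$ and $\varphi_\nu=0$ near the points of $S\setminus(u_\nu+\ZZ)$. Put
\[
Q^+(x)=\sum_{\nu=1}^s\delta_\nu\varphi_\nu(x),\qquad Q^-(x)=\int_0^x\eta\,dQ^+ .
\]
Both functions are smooth and locally constant near $S$. Both have period $1$; for $Q^-$ this follows from \eqref{equ:parts}. Take a smooth function $\chi$ with $\chi(y)=1$ for $y\le Y-1$, $\chi(y)=0$ for $y\ge Y$, and $|\chi'|\le2$, and set
\[
G^\pm(u)=u+\chi(|y|)\big(P^\pm(u)+Q^\pm(x)\big).
\]
For $Y\ge2$ we have $G^\pm=F^\pm+Q^\pm$ near the real line. This gives all the assertions except the positivity of the Jacobian.

If $\delta=0$, then $G^\pm=F^\pm$ for $|y|\le Y-1$, and $dG^\pm=du+O(e^{-2\pi Y})$ elsewhere. So we can fix $Y$ so large that the Jacobian is positive when $\delta=0$. The remaining term $\chi Q^\pm$ has differential $O(|\delta|)$, supported in a fixed subset of $\HH^\pm\setminus S$ that is compact modulo $\ZZ$. The Jacobian therefore stays positive for small $\delta$.
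\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:method}]
\emph{Step 1: moving the vertices to $\cO$.} Choose $w^1\in\cO$ with $c_1=L_t(w^1)$ primitive, and complete $c_1$ to a basis $c_1,c_2$ of $\Lambda$. The coefficients of $L_t$ lie in the field $\QQ\Lambda$, which is dense in $\CC$. Hence $U$ contains a point $v$ with coordinates in $\QQ\Lambda$. If $N$ is a multiple of their common denominator, then
\[
w=w^1+Nc_2v\in\cO,\qquad\text{and}\qquad c:=L_t(w)=c_1+Nc_2\ \text{ is primitive.}
\]
As $N\to\infty$ we have $w/c\to v$. Fix $N$ with $w/c\in U$, and let $G^\pm$ be the maps given by Lemma \ref{lem:polygon} for $w/c$.

\emph{Step 2: mapping the cylinder to $\mP^1$.} Put $g^+=cG^+$ and $g^-=cG^-+b$, where $b\in\CC$ is a constant. By (c), on $[u_\nu,u_{\nu+1}]$ we have $g^-=\gamma_\nu\circ g^+$ for an affine map $\gamma_\nu$ with linear part $\eta_\nu$. Choose $b$ so that $\gamma_0(z)=\eta_0z$. By (a) and (b), $g^+(u_\nu)\in O_{j(\nu)}$ for all $\nu\in\ZZ$. The map $\gamma_{\nu-1}^{-1}\gamma_\nu$ fixes this point and has linear part $\zeta^{m_\nu}$, so it lies in $\Gamma$ by Lemma \ref{lem:rot}. Thus every $\gamma_\nu$ lies in $\Gamma$. The maps $q\circ g^\pm$ therefore agree on the real line. They define a continuous map $f:\CC\to\mP^1$, which has period $1$ because $c\in\Lambda$.

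Outside $S$, the map $f$ is locally the composite of an orientation-preserving diffeomorphism with $q$. Near a point of $(u_\nu,u_{\nu+1})$, this diffeomorphism is $g^+$ above the real line and $\gamma_\nu^{-1}g^-$ below it; it is $C^1$ by (c). So outside $S$ the local degree of $f$ is $k_j$ over $p_j$, and $1$ over all other points. Near $u_\nu$ the map $f$ is continuous and holomorphic off the real line, hence holomorphic. It sends $u_\nu$ to $p_{j(\nu)}$, and by (d) its local degree there is $k_{j(\nu)}(1+m_\nu/k)=a_\nu$.

\emph{Step 3: closing the cylinder.} By (a), $f(u)=q(cu)$ for $y\ge Y$, and $f(u)=q(cu+b)$ for $y\le-Y$. Let $\lambda\in\Lambda$ be such that $\tau=(\lambda+b)/c$ has $\im\tau>2Y$. Near the line $y=-\frac12\im\tau$ we have
\[
f(u+\tau)=q(cu+b+\lambda)=f(u).
\]
So the restriction of $f$ to the strip $|y|\le\frac12\im\tau$ defines a map $f_\lambda:\CC/(\ZZ+\ZZ\tau)\to\mP^1$. By Step 2, it is a branched covering with ramification data of the form \eqref{equ:family}.

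To find its degree, pull back the Euclidean area of $\CC/\Gamma$. The latter has total area $V/k$, where $V$ is the covolume of $\Lambda$. The part $|y|\le Y$ of the torus has area independent of $\lambda$, and the rest has area $|c|^2(\im\tau-2Y)$. Hence, for a constant $n_0$,
\begin{equation}\label{equ:degree}
\deg f_\lambda=n_0+k\cdot\frac{\im(\lambda\bar c)}{V}.
\end{equation}
Since $c$ is primitive, the determinant $\im(\lambda\bar c)/V$ takes every integer value, and $\im\tau>2Y$ whenever this value is large. We obtain all large degrees in a residue class modulo $k$. By \eqref{equ:cong}, this class contains the degrees of all members of $T$.

Finally, compare $f_\lambda$ with the covering $u\mapsto q(cu)$ of $\mP^1$ by $\CC/(\ZZ+\ZZ\lambda/c)$, which has regular data. The annulus $\{Y\le y\le\im\tau-Y-|b/c|\}/\ZZ$ embeds in both tori, and the two coverings agree on it. Its complements are fixed annuli in $\CC/\ZZ$, carrying the fixed maps $f$ and $q(cu)$ respectively. They therefore meet only a bounded number of edges and vertices of the two dessins. Identifying the tori by a homeomorphism that extends the identity of the common annulus, we see that the dessins of the $f_\lambda$ are almost-regular.
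\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
It remains to find a primitive vector. We prove the theorem in the following stronger form.

\begin{theorem}\label{thm:strong}
Let $T$ be an almost-regular family of genus $1$ other than \textup{(A)--(E)}. Then all but finitely many members of $T$ are realizable by a family of almost-regular dessins.
\end{theorem}
\begin{proof}
If $M=0$, the data is regular, and it is realized by $\CC/\Lambda'\to\CC/\Gamma$ for any sublattice $\Lambda'\subseteq\Lambda$ of index $n/k$. By Lemma \ref{lem:M} we may thus assume $M\ge2$. We check the hypothesis of Proposition \ref{prop:method}, first with $t=1$.

For $w\in\cO$, the translation $R_1\circ\cdots\circ R_s$ of Lemma \ref{lem:rot} is by the vector
\[
\sum_\nu\zeta^{m_1+\cdots+m_{\nu-1}}(1-\zeta^{m_\nu})\,w_\nu=\zeta^{-1}(1-\zeta)L_1(w).
\]
So $L_1(\cO)\subseteq\Lambda$. The coefficient of $w_\nu$ in $L_1$ is a unit of $\Lambda$ times
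\[
d_\nu=\frac{1-\zeta^{m_\nu}}{1-\zeta},
\]
so $L_1(\cO)$ is a union of cosets of $d_\nu\Lambda$, for each $\nu$. Some order is negative, and hence not divisible by $k$. Whenever $k\nmid m_\nu$, the index of $d_\nu\Lambda$ in $\Lambda$ is $\sin^2(\pi m_\nu/k)/\sin^2(\pi/k)$. This is $1$, $2$ or $3$, unless $k=6$ and $m_\nu\equiv3\pmod 6$, in which case $d_\nu\Lambda=2\Lambda$.

A sublattice of index $p\le3$ has the form $\ZZ\lambda_1+\ZZ p\lambda_2$ for a basis $\lambda_1,\lambda_2$ of $\Lambda$. Each of its cosets contains a vector $\lambda_1+a\lambda_2$ with $a\in\ZZ$, which is primitive. This finishes the proof unless $k=6$ and all orders are divisible by $3$.

In that case some order equals $-3$, and $L_1(\cO)$ is a union of cosets of $2\Lambda$. Every coset other than $2\Lambda$ contains a primitive vector, namely $1$, $\zeta$ or $\zeta^2$. Arrange that $(k_1,k_2,k_3)=(2,3,6)$. Suppose that $A_1$ has an odd entry $a_\nu$. Then $m_\nu$ is odd, so the coefficient of $w_\nu$ is twice a unit. Moving $w_\nu$ to another of the three cosets of $\Lambda$ in $O_1=\frac12\Lambda\setminus\Lambda$ changes $L_1(w)$ modulo $2\Lambda$. So $L_1(\cO)$ contains a coset other than $2\Lambda$, as required.

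If $A_1$ has no odd entry, then all odd orders come from $A_3$. Since $M=3$ would give (E), we have $M>3$ and may take $t=3$. Then $\eta_\nu=\pm1$, and $L_3(w)=\sum\pm w_\nu$, summed over the nonempty set of $\nu$ with $m_\nu$ odd. These $w_\nu$ range over $O_3=\Lambda$, so $L_3(\cO)=\Lambda$.
\end{proof}

\section{Nonexistence for the exceptional families}\label{sec:nonex}
Nothing in this section is needed for Theorems \ref{thm:KLN} and \ref{thm:main}.

We first recall why (A)--(D) are nonrealizable, following the conformal argument of \cite[Section 6]{IKRSS}. We may take a realization $f:X\to\mP^1$ to be holomorphic. The $k$-differential $(dz)^k$ is $\Gamma$-invariant, so it descends to $\mP^1$. Its pullback by $f$ has order $m_\nu$ at the point corresponding to $a_\nu$, and has no other zeros or poles. If $M=1$, dividing it by the $k$-th power of a nonzero holomorphic differential gives a function of degree $1$ on the torus $X$, which is impossible.

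\begin{proof}[Proof of Proposition \ref{prop:E}]
Let $f:X\to\mP^1$ realize (E) in degree $n$, so that $6\mid n$. Let $\psi:\mP^1\to\mP^1$ be the tetrahedral Galois covering, with group $\Alt_4$ and ramification indices $2,3,3$ over $p_1,p_2,p_3$. These divide the corresponding indices of $f$. Hence a component of the normalized fiber product of $f$ and $\psi$ is an unramified Galois covering of $X$. Its group $H\le\Alt_4$ is abelian because $X$ is a torus, and $f$ factors through $\mP^1/H\to\mP^1$.

Suppose that $H$ lies in the Klein four-group. Then $f$ is the composite of a covering $f_1$ with the cyclic covering of degree $3$ branched over $p_2$ and $p_3$. The map $f_1$ has partition $[2^*]$ over each of the three preimages of $p_1$, has partition $[1,3,2^*]$ over the preimage of $p_3$, and is otherwise unramified. So it realizes (A), a contradiction. Therefore $|H|=3$, and $[\Alt_4:H]=4$ divides $n$. Thus $12\mid n$.

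For the converse take $t=1$, so that $L_1(\cO)=2\Lambda$. Run the proof of Proposition \ref{prop:method} with $c_1=2$ and $c_2=2\zeta$. Then $c$ is twice a primitive vector, and \eqref{equ:degree} gives all large degrees in a residue class modulo $12$. By the first part, this is the class of $0$.
\end{proof}

In terms of maps, the first assertion says that a trivalent map on the torus whose faces are one triangle, one $9$-gon and hexagons has an even number of faces. Face vectors of trivalent maps are studied in \cite{Jendrol}, and the case $n=18$ is within the range of the computations in \cite{Zheng}, so we claim no priority for this parity condition.

\end{document}
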